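\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tw}[1]{{}^{\tau}\!#1}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
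\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sbs}{\mathbf{B}}
\DeclareMathOperator{\dbs}{\mathbf{B}_{-}}

\begin{document}

\title{Non-Termination of Foliated Flips in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that foliated flips need not terminate in positive characteristic. Over every algebraically closed field of characteristic $p>0$ we construct a smooth threefold, projective over a curve, with regular $p$-closed foliations of rank one and two which admit an infinite sequence of flips. If the field is not algebraic over $\Fp$, we obtain such foliations with pseudo-effective canonical class and without minimal models. As an application, termination fails in every dimension $n\geq 3$ and every rank between $1$ and $n-1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

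We fix an algebraically closed field $k$ of characteristic $p>0$. Varieties are defined over $k$, unless another field is indicated.

\medskip

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\cF\subseteq T_X$ which is closed under the Lie bracket. Its \emph{canonical divisor} is given by $\OO_X(-K_\cF)\simeq\det\cF$. The Minimal Model Program (MMP) for foliations tries to reach, by divisorial contractions and flips, either a Mori fiber space or a model on which $K_\cF$ is nef. As for varieties, the program is run over a quasi-projective base, and one of its main problems is whether every sequence of flips is finite.

In characteristic zero much is known. The MMP for foliations on threefolds, including termination, was developed by McQuillan \cite{McQ04}, Cascini and Spicer \cite{CS20,CS21}, and Spicer and Svaldi \cite{SS22}. More recently, Liu has obtained minimal models for pseudo-effective log canonical foliations of arbitrary rank on potentially klt projective varieties; see the account in the introduction of \cite{Pre26}.

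In positive characteristic the MMP for threefolds is available when $p>5$ by work of Hacon and Xu \cite{HX15} and Birkar \cite{Bir16}. For foliations, Bernasconi \cite{Ber24} showed that the cone theorem, the basepoint free theorem and the existence of Mori fiber spaces fail for foliated surface pairs. There are no flips on surfaces, so these examples do not concern termination. To our knowledge it has remained open whether foliated flips, when they exist, terminate in positive characteristic.

Our main result is that they do not, even if neither the initial variety nor the initial foliation has singularities.

\begin{thmA}\label{thm:A}
There exist a smooth affine curve $T$, a smooth threefold $X$ with a smooth projective morphism $f\colon X\to T$, and regular $p$-closed foliations $\cF_1\subseteq\cF_2$ on $X$, of rank one and two respectively, with the following properties:
\begin{enumerate}[\normalfont (i)]
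\item There is an infinite sequence of birational maps starting from $X$, each of which is both a $K_{\cF_1}$-flip and a $K_{\cF_2}$-flip over $T$.
\item All varieties in this sequence are $\Q$-factorial and projective over $T$, and the induced foliations on them have canonical singularities.
\end{enumerate}
\end{thmA}

An infinite sequence of flips does not by itself exclude that another MMP terminates. Over most fields we can exclude this as well. The obstruction is the \emph{diminished base locus} $\dbs(K_\cF)$, whose definition is recalled in Subsection \ref{subsec:divisors}.

\begin{thmA}\label{thm:B}
Assume that $k$ is not algebraic over $\Fp$. Then the example in Theorem \ref{thm:A} can be chosen so that the following statements hold for $\cF\in\{\cF_1,\cF_2\}$:
\begin{enumerate}[\normalfont (i)]
\item The divisor $K_\cF$ is pseudo-effective over $T$ and nef on the generic fiber of $f$.
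\item The locus $\dbs(K_\cF)$ is a union of infinitely many pairwise disjoint rational curves, and it is not Zariski-closed.
\item The foliation $\cF$ has no minimal model over $T$.
\end{enumerate}
In particular, no $K_\cF$-MMP over $T$ ends with a minimal model or a Mori fiber space.
\end{thmA}

The threefold $X$ is a component of a moduli space of shtukas for a quaternion algebra. Shtukas and their partial Frobenius morphisms are due to Drinfeld \cite{Dri87}, and we use results of Lafforgue \cite{Laf97} and Lau \cite{Lau07} on the version for division algebras. It is classical that the spaces of right and left shtukas are related in two ways: by a small birational map (Lemma \ref{lem:small}) and by a partial Frobenius morphism. Our foliations are defined by the differential of the latter. We show that their canonical class is negative on one side of the small map and positive on the other, and that the partial Frobenius morphism multiplies it by $p$ (Lemmata \ref{lem:classes} and \ref{lem:foliations}). The same flips can therefore be performed again and again.

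Two earlier ideas should be mentioned. Lesieutre \cite{Les14} obtained a non-closed diminished base locus from an eigenvector of a pseudo-automorphism, and the proof of Theorem \ref{thm:B} follows his pattern, with a purely inseparable map in place of the pseudo-automorphism. Also, our foliations are function field analogues of the tautological foliations on Hilbert modular surfaces, whose failure of nefness modulo $p$ was observed by Ekedahl, Shepherd-Barron and Taylor; see \cite{Lan15}.

\medskip

By taking products we obtain examples in all higher dimensions.

\begin{corA}\label{cor:C}
Let $n\geq3$ and $1\leq r\leq n-1$. There exists a smooth variety of dimension $n$, projective over a smooth curve, with a regular $p$-closed foliation of rank $r$ which admits an infinite sequence of flips over this curve.
\end{corA}

The bound on $n$ is optimal. We stress that our examples are relative over an affine curve, and that they say nothing about characteristic zero or about usual flips, which correspond to $r=n$.

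\section{Preliminaries}

In this section $T$ is a smooth affine curve, and varieties are normal and projective over $T$. Ampleness, nefness and numerical equivalence are understood over $T$. We use the negativity lemma freely; see \cite[\S2.3]{Bir16}.

\subsection{Divisors and flips}\label{subsec:divisors}

Let $D$ be a $\Q$-Cartier $\Q$-divisor on $X$. We denote by $\sbs(D)$ its stable base locus and set
\[ \dbs(D)\coloneqq\bigcup_A\sbs(D+A), \]
where $A$ runs through the ample $\Q$-divisors on $X$. This locus contains every complete curve on which $D$ has negative degree.

We write $D_1\approx D_2$ if $D_1-D_2$ is $\Q$-linearly equivalent to the pullback of a $\Q$-divisor on the smooth curve $\Spec H^0(X,\OO_X)$. This relation implies numerical equivalence. It is preserved by pullback under finite surjective morphisms, and by strict transform under maps which are isomorphisms in codimension one.

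\begin{dfn}
Let $X$ be $\Q$-factorial. A \emph{$D$-flip over $T$} is a birational map $X\dashrightarrow X^+$ to a $\Q$-factorial variety, given by small birational morphisms $X\to Z\leftarrow X^+$ of relative Picard number one, such that $-D$ and the strict transform $D^+$ are ample over $Z$. Here $Z$ and $X^+$ are also projective over $T$.
\end{dfn}

We need two results on semi-ampleness in positive characteristic.

\begin{thm}\label{thm:semiample}
The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item {\normalfont\cite[Theorem 0.2]{Kee99}} A nef line bundle on a projective scheme over a field of characteristic $p$ is semi-ample if it is semi-ample on its exceptional locus, that is, on the reduced closure of the union of the positive-dimensional subvarieties on which it is not big.
\item {\normalfont\cite[Theorem 1.1]{CT20}} Given a projective morphism of noetherian $\Fp$-schemes, a line bundle is relatively semi-ample if its restriction to every fiber is semi-ample.
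\end{enumerate}
\end{thm}

A \emph{unibranch rational curve} is a complete curve which is the bijective image of a morphism from $\PP^1$. A power of the Frobenius morphism of such a curve factors through $\PP^1$, so every line bundle of degree zero on it is torsion.

\begin{lem}\label{lem:factor}
Let $\varphi\colon X\dashrightarrow X'$ be a birational map over $T$ between smooth threefolds. Let $C_1,\dots,C_\ell\subseteq X$ and $C'_1,\dots,C'_{\ell'}\subseteq X'$ be two collections of pairwise disjoint unibranch rational curves such that $\varphi$ restricts to an isomorphism between their complements. Denote by $G'$ the strict transform of a divisor $G$ on $X$. Assume that there is a divisor $D$ on $X$ with $D\cdot C_j<0$ and $D'\cdot C_j'>0$ for all $j$. The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item We have $\ell=\ell'$ and, after renumbering, there are $c_j>0$ such that
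\[ G'\cdot C_j'=-c_j\,(G\cdot C_j) \]
for every $\Q$-divisor $G$ on $X$.
\item The map $\varphi$ is a composition of $D$-flips over $T$ between smooth varieties. There is at least one flip if $\ell\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $U$ be the common open subset of $X$ and $X'$. Let $W$ be the normalized graph of $\varphi$, with projections $a\colon W\to X$ and $b\colon W\to X'$. Since $a$ and $b$ have connected fibers, the sets $a^{-1}(C_j)$ are the connected components of $W\setminus U$, and so are the sets $b^{-1}(C'_j)$. Hence $\ell=\ell'$, and we may assume that
\[ W_j\coloneqq a^{-1}(C_j)=b^{-1}(C_j'). \]

Write $a^*G-b^*G'=\sum_jE_j$ with $\Supp E_j\subseteq W_j$. If $G\cdot C_j=0$, then $a^*G$ is numerically trivial on $W_j$. Thus the $b$-exceptional divisor $E_j$ is numerically trivial over $X'$, so $E_j=0$ by the negativity lemma, and hence $G'\cdot C_j'=0$. The linear form $G\mapsto G'\cdot C_j'$ is therefore a multiple of the form $G\mapsto G\cdot C_j$. Evaluating at $D$ gives the sign.

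\medskip

(ii) For $J\subseteq\{1,\dots,\ell\}$ let $X_J$ be obtained by gluing
\[ X\setminus\bigcup_{j\in J}C_j\quad\text{and}\quad X'\setminus\bigcup_{j\notin J}C_j' \]
along $U$. It is smooth, and $a$ and $b$ induce a proper surjective morphism $W\to X_J$. Hence $X_J$ is separated and proper over $T$. We call the $\ell$ curves in $X_J\setminus U$ \emph{special}, and we identify divisors on all the $X_J$ by strict transform.

Choose ample divisors $H_0$ on $X$ and $H_1$ on $X'$, and set $H_s\coloneqq(1-s)H_0+sH_1$. By (i) we have $H_1\cdot C_j<0$, so $H_s\cdot C_j$ vanishes for a unique rational number $s=s_j\in(0,1)$. The equality $s_i=s_j$ is a linear condition on $H_0$, which holds identically only if $C_i$ and $C_j$ are numerically proportional. We choose $H_0$ so that $s_i=s_j$ only in this case.

Fix a rational number $s\in(0,1)$. The sections of a sufficiently divisible multiple of $H_s$ embed $U$. Therefore, on any $X_J$, the divisor $H_s$ is big on every positive-dimensional complete subvariety other than the special curves. Set
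\[ J^-\coloneqq\{j\mid s_j<s\}\quad\text{and}\quad J^+\coloneqq\{j\mid s_j\leq s\}. \]
By (i), on both $X_{J^-}$ and $X_{J^+}$ the degree of $H_s$ on the $j$-th special curve is non-negative, and it vanishes exactly when $s_j=s$. In particular, $H_s$ is nef on both.

If $s$ is none of the $s_j$, then $H_s$ is ample on $X_{J^-}=X_{J^+}$ by the Nakai--Moishezon criterion. Consequently, all varieties $X_{J^\pm}$ which occur are projective over $T$.

Suppose now that $s$ is one of the $s_j$. On each fiber of $X_{J^\pm}\to T$ the exceptional locus of $H_s$ is a disjoint union of unibranch rational curves of degree zero. By Theorem \ref{thm:semiample}, the divisor $H_s$ is semi-ample on $X_{J^-}$ and on $X_{J^+}$. Its section rings on these two varieties coincide, so we obtain birational morphisms
\[ X_{J^-}\longrightarrow Z\longleftarrow X_{J^+} \]
which contract exactly the special curves with $s_j=s$. These curves are numerically proportional on each side, by the choice of $H_0$ and by (i). The divisor $D$ is negative on them on the left and positive on the right. Thus this diagram is a $D$-flip. Letting $s$ increase from $0$ to $1$ proves the assertion.
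\end{proof}

\begin{lem}\label{lem:pullback}
Let $X\to Z\leftarrow X^+$ be a $D$-flip over $T$ and let $K/k(X)$ be a finite purely inseparable extension. Let $Y$, $V$ and $Y^+$ be the normalizations of $X$, $Z$ and $X^+$ in $K$, and let $\pi\colon Y\to X$ be the induced morphism. Then $Y\to V\leftarrow Y^+$ is a $\pi^*D$-flip over $T$.
\end{lem}

\begin{proof}
The three normalization maps are finite universal homeomorphisms. Hence $Y$, $V$ and $Y^+$ are projective over $T$, and the two morphisms to $V$ are small and birational. Every prime divisor on $Y$ is a rational multiple of the pullback of its image in $X$, and similarly for $Y^+$. Therefore $Y$ and $Y^+$ are $\Q$-factorial, and their Picard numbers over $V$ equal one. Finally, the strict transform of $\pi^*D$ on $Y^+$ is the pullback of $D^+$, and finite pullbacks preserve relative ampleness.
\end{proof}

\subsection{Foliations}

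A foliation $\cF$ is \emph{$p$-closed} if it is closed under $p$-th powers of derivations. It is \emph{regular} if $X$ is smooth and $\cF$ is a subbundle of $T_X$. It induces a foliation $\cF_Y$ on every birational model $Y$ of $X$. We say that $\cF$ has \emph{canonical singularities} if $K_\cF$ is $\Q$-Cartier and, for every birational morphism $a\colon W\to X$, we have
\[ K_{\cF_W}=a^*K_\cF+E \]
with $E$ effective and $a$-exceptional.

By a \emph{minimal model over $T$} of a foliation with canonical singularities we mean any birational model $Y$ over $T$ such that $\cF_Y$ has canonical singularities and $K_{\cF_Y}$ is nef. We do not require $X\dashrightarrow Y$ to be a birational contraction.

\begin{rem}\label{rem:canonical}~
\begin{enumerate}[(1)]
\item A regular foliation $\cF$ of rank $r$ has canonical singularities. Indeed, a local generator of $\OO_X(K_\cF)$ is the image of a regular $r$-form on $X$. The pullback of this form to $W$ is regular, so it gives a regular section of $\OO_W(K_{\cF_W})$.
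\item The steps of a $K_\cF$-MMP preserve canonical singularities, since by the negativity lemma they do not decrease discrepancies.
\end{enumerate}
\end{rem}

\section{Foliations on moduli spaces of shtukas}

\subsection{Shtukas}

Set $C\coloneqq\PP^1_{\Fp}$. Fix a quaternion division algebra over $\Fp(C)$ which is ramified at six places, and a maximal $\OO_C$-order $\cD$ in it. Fix also a non-zero effective divisor $I$ on $C$ which avoids these places. Let $C'$ be the complement in $C$ of $I$ and of the ramified places. Then $\cD$ is an Azumaya algebra over $C'$.

Let $S$ be an $\Fp$-scheme. A \emph{$\cD$-bundle} over $S$ is a locally free right $\cD\boxtimes\OO_S$-module $\cE$ of rank one on $C\times S$. We set $\tw{\cE}\coloneqq(\id_C\times\Fr_S)^*\cE$, where $\Fr_S$ is the absolute Frobenius morphism. A \emph{modification at $x\in C'(S)$} is an injective map of $\cD$-bundles whose cokernel is a locally free sheaf of rank two on the graph of $x$. At a geometric point the fiber of $\cD$ at $x$ is the algebra of $2\times2$ matrices, and the cokernel is its simple module.

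\begin{dfn}
A \emph{right shtuka}, respectively a \emph{left shtuka}, with pole $x\in C'(S)$ and zero $y\in C'(S)$ is a diagram of $\cD$-bundles
\[ \cE\xrightarrow{\ \alpha\ }\cE'\xleftarrow{\ \beta\ }\tw{\cE},\qquad\text{respectively}\qquad \cE\xleftarrow{\ \beta\ }\cE''\xrightarrow{\ \alpha\ }\tw{\cE}, \]
where $\alpha$ is a modification at $x$ and $\beta$ is a modification at $y$. All shtukas carry a \emph{level structure}, that is, a trivialization of $\cE|_{I\times S}$ which is compatible with the isomorphism $\tw{\cE}|_{I\times S}\simeq\cE|_{I\times S}$ given by the diagram.
\end{dfn}

Fix a closed point $z\in C\setminus I$. Twisting by $\OO_C(z)$ changes degrees, so it generates a free action of $\mathbb Z$ on the stacks of right and of left shtukas. We denote the quotients by $\mathbf R$ and $\mathbf L$.

\begin{thm}[Drinfeld, Lafforgue, Lau]\label{thm:moduli}
The following statements hold:
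\begin{enumerate}[\normalfont (i)]
\item If $\deg I$ is sufficiently large, then $\mathbf R$ and $\mathbf L$ are schemes, and the morphisms $(x,y)\colon\mathbf R\to C'\times C'$ and $(x,y)\colon\mathbf L\to C'\times C'$ are smooth and projective of relative dimension two.
\item Base change is an equivalence from the category of coherent sheaves on $C$ to the category of coherent sheaves $\cE$ on $C_k$ equipped with an isomorphism $\tw{\cE}\simeq\cE$.
\end{enumerate}
\end{thm}

For smoothness and quasi-projectivity see \cite[Chapters I, II and IV]{Laf97} and \cite[Section 1]{Lau07}. Properness requires the division algebra to be sufficiently ramified. It is given by \cite[Theorem A]{Lau07}, whose inequality holds in our situation as soon as there are at least four ramified places. Duality exchanges left shtukas for $\cD$ and right shtukas for $\cD^{\mathrm{op}}$, so the results apply to both spaces. Part (ii) is \cite[Proposition 1.1]{Dri87}. From now on $I$ is as in (i).

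The \emph{partial Frobenius morphisms} are
\begin{align*}
\Phi\colon\mathbf R\to\mathbf L,&\qquad
\big(\cE\xrightarrow{\alpha}\cE'\xleftarrow{\beta}\tw{\cE}\big)\longmapsto
\big(\cE'\xleftarrow{\beta}\tw{\cE}\xrightarrow{\tw{\alpha}}\tw{\cE'}\big),\\
\Psi\colon\mathbf L\to\mathbf R,&\qquad
\big(\cE\xleftarrow{\beta}\cE''\xrightarrow{\alpha}\tw{\cE}\big)\longmapsto
\big(\cE''\xrightarrow{\alpha}\tw{\cE}\xleftarrow{\tw{\beta}}\tw{\cE''}\big).
\end{align*}
They lie over $\Fr\times\id$ and $\id\times\Fr$, respectively. The compositions $\Psi\circ\Phi$ and $\Phi\circ\Psi$ are the absolute Frobenius morphisms of $\mathbf R$ and $\mathbf L$. Hence $\Phi$ and $\Psi$ are finite universal homeomorphisms.

We now fix the zero. Choose a point $y_0\in C'(k)$, set $T\coloneqq C'_k$, and let $R$ and $L$ be the base changes of $\mathbf R$ and $\mathbf L$ to $T=C'\times\{y_0\}$. They are finite disjoint unions of threefolds, smooth and projective over $T$. Since $\Phi$ does not change the zero, it induces a finite universal homeomorphism of $k$-schemes
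\[ \Phi\colon R\to L. \]
It lies over the $k$-linear Frobenius morphism $F\coloneqq\Fr_{C'}\times\id_k\colon T\to T$.

\subsection{The small birational map}

\begin{lem}\label{lem:small}
There are non-empty finite disjoint unions of unibranch rational curves $Z_R\subseteq R$ and $Z_L\subseteq L$, lying over $y_0\in T$, and an isomorphism
\[ \varphi\colon L\setminus Z_L\longrightarrow R\setminus Z_R \]
over $T$.
\end{lem}

\begin{proof}
Let $R^\circ\subseteq R$ be the open subset on which $(\alpha,\beta)\colon\cE\oplus\tw{\cE}\to\cE'$ is surjective. Let $L^\circ\subseteq L$ be the open subset on which $(\beta,\alpha)\colon\cE''\to\cE\oplus\tw{\cE}$ is a subbundle. Taking the fiber product, respectively the pushout, completes a shtuka in $R^\circ$, respectively in $L^\circ$, to a square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\cE''&\xrightarrow{\ \alpha\ }&\tw{\cE}\\[2pt]
{\scriptstyle\beta}\big\downarrow&&\big\downarrow{\scriptstyle\beta}\\[2pt]
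\cE&\xrightarrow{\ \alpha\ }&\cE'
\end{array}
\end{equation}
of $\cD$-bundles which is both cartesian and cocartesian. Parallel arrows in this square have isomorphic cokernels, and its formation commutes with base change. This defines an isomorphism $\varphi\colon L^\circ\to R^\circ$.

Consider a $k$-point of $Z_R\coloneqq R\setminus R^\circ$. The cokernels of $\alpha$ and $\beta$ are simple, so their images are maximal submodules of $\cE'$. Since these images do not generate $\cE'$, they coincide. Hence $x=y_0$ and $\alpha^{-1}\beta\colon\tw{\cE}\to\cE$ is an isomorphism. By Theorem \ref{thm:moduli}(ii), the bundle $\cE$ with its level structure comes from a $\cD$-bundle $\cE_0$ with level structure over $\Fp$. Up to isomorphism and twisting by $\OO_C(z)$ there are only finitely many such $\cE_0$, by the finiteness of class numbers of orders. There is at least one, namely $\cD$.

For a given $\cE_0$, the modifications $(\cE_0)_k\to\cE'$ at $y_0$ are parametrized by $\PP^1$. Taking $\alpha=\beta$ to be the universal one gives a morphism $\PP^1\to R$. By the previous paragraph, $Z_R$ is the disjoint union of the images of these morphisms. Each of them is injective, because $\cE_0$ has no non-trivial automorphism preserving the level structure. Indeed, $\operatorname{End}(\cE_0)$ is a finite subring of a division algebra, hence a field, so it embeds into $\operatorname{End}(\cE_0|_I)$.

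At a $k$-point of $Z_L\coloneqq L\setminus L^\circ$ we have $x=y_0$, and the kernels of $\alpha$ and $\beta$ on the fiber of $\cE''$ at $y_0$ coincide. So again $\tw{\cE}\simeq\cE$. The same argument shows that $Z_L$ is the disjoint union of the injective images of the lines $\PP^1$ which parametrize the modifications $\cE''\to(\cE_0)_k$ at $y_0$.
\end{proof}

Let $\alpha\colon\cE_1\to\cE_2$ be a modification at $x\in C'(S)$. Denote by $\cK$ and $\cQ$ the image and the cokernel of its restriction to the graph of $x$. We have exact sequences of $x^*\cD$-modules
\begin{equation}\label{eq:sequences}
0\to\cK\to x^*\cE_2\to\cQ\to0\quad\text{and}\quad
0\to\cQ\otimes x^*\Omega_C\to x^*\cE_1\to\cK\to0,
\end{equation}
and
\[ \Theta(\alpha)\coloneqq\mathcal{H}om_{x^*\cD}(\cK,\cQ) \]
is a line bundle on $S$ whose formation commutes with base change. Applying this to the universal maps $\alpha$, we define divisors $\Lambda_R$ on $R$ and $\Lambda_L$ on $L$ by
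\[ \OO_R(-\Lambda_R)\simeq\Theta(\alpha)\quad\text{and}\quad\OO_L(-\Lambda_L)\simeq\Theta(\alpha). \]

\begin{lem}\label{lem:classes}
The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item $\Phi^*\Lambda_L\sim p\,\Lambda_R$.
\item $\varphi_*\Lambda_L\approx\Lambda_R$ on every component of $R$.
\item $\Lambda_L$ is negative on every curve in $Z_L$, and $\Lambda_R$ is positive on every curve in $Z_R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the definition of $\Phi$, on $\mathbf R$ we have
\[ \Phi^*\Theta(\alpha)\simeq\Theta(\tw{\alpha})\simeq\Fr_{\mathbf R}^*\Theta(\alpha)\simeq\Theta(\alpha)^{\otimes p}. \]

(ii) Over $T\setminus\{y_0\}$ the vertical arrows in \eqref{eq:square} are isomorphisms near the graph of $x$. They identify the two line bundles $\Theta(\alpha)$. Thus $\varphi_*\Lambda_L-\Lambda_R$ is linearly equivalent to a divisor supported on the fiber over $y_0$. Since $R\to T$ is smooth, such a divisor is pulled back from the Stein factorization.

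(iii) We compute on the lines $\PP^1$ from the proof of Lemma \ref{lem:small}. There $x^*\cD$ is a constant matrix algebra, so by Morita equivalence we may regard $\cK$ and $\cQ$ as line bundles.

On a line mapping to $Z_L$ the target of $\alpha$ is constant, and the first sequence in \eqref{eq:sequences} is the tautological one. Hence $\cK\simeq\OO(-1)$ and $\cQ\simeq\OO(1)$, so $\Lambda_L$ has degree $-2$.

On a line mapping to $Z_R$ the source of $\alpha$ is constant, and the second sequence in \eqref{eq:sequences} is the tautological one. Hence $\cQ\simeq\OO(-1)$ and $\cK\simeq\OO(1)$, so $\Lambda_R$ has degree $2$.
\end{proof}

\subsection{The foliations}

Set
\[ \cF_2\coloneqq\ker\big(d\Phi\colon T_R\to\Phi^*T_L\big)\quad\text{and}\quad\cF_1\coloneqq\cF_2\cap T_{R/T}. \]

\begin{lem}\label{lem:foliations}
For $r\in\{1,2\}$ the sheaf $\cF_r$ is a regular $p$-closed foliation of rank $r$, and $K_{\cF_r}\approx\Lambda_R$ on every component of $R$.
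\end{lem}

\begin{proof}
Each $\cF_r$ consists of the derivations which annihilate a subsheaf of rings of $\OO_R$. It is thus closed under brackets and $p$-th powers.

Let $S$ be a $k$-scheme and let $\xi=(\cE\xrightarrow{\alpha}\cE'\xleftarrow{\beta}\tw{\cE})$ be an $S$-point of $R$. Set $S[\varepsilon]\coloneqq S\times_k\Spec k[\varepsilon]/(\varepsilon^2)$. The sections of $\ker(\xi^*d\Phi)$ are the deformations of $\xi$ over $S[\varepsilon]$ whose image in $L$ is constant. In such a deformation $\cE'$ and $\beta$ are constant, so it determines a deformation of the submodule $\cE\subseteq\cE'$ as a modification, with possibly moving pole. This deformation is well defined, since the objects of $\mathbf L$ have no non-trivial automorphisms.

Conversely, let $\cE_\varepsilon\subseteq\cE'[\varepsilon]$ be such a deformation of the submodule. The Frobenius morphism of $S[\varepsilon]$ factors through the closed subscheme $S$. Therefore the inclusion $\tw{\cE_\varepsilon}\subseteq\tw{(\cE'[\varepsilon])}$ is the constant deformation of $\tw{\alpha}$. Together with the constant deformations of $\beta$ and of the level structure on $\cE'$, we obtain a right shtuka whose image in $L$ is constant. The two constructions are inverse to each other.

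The modifications with target $\cE'$ are parametrized by a smooth conic bundle $P\to T\times_kS$, and $\alpha$ gives a section $\sigma$ of $P\to S$. We have shown that
\[ \ker(\xi^*d\Phi)\simeq\sigma^*T_{P/S}, \]
compatibly with the maps to $x^*T_T$. Taking $S$ to be a point, we see that $d\Phi$ has constant rank, so $\cF_2$ is a subbundle of rank two. Taking $S=R$ and noting that $\sigma^*T_{P/T\times S}\simeq\Theta(\alpha)$, we obtain an exact sequence
\[ 0\to\Theta(\alpha)\to\cF_2\to x^*T_T\to0. \]
Hence $\cF_1\simeq\Theta(\alpha)$ is a subbundle of rank one, $K_{\cF_1}\sim\Lambda_R$ and $K_{\cF_2}\sim\Lambda_R+x^*K_T$.
\end{proof}

\begin{rem}\label{rem:degree}
Let $S$ be a connected component of a closed fiber of $R\to T$. Then the morphism $S\to\Phi(S)$ has degree less than $p^2$. Indeed, its composition with $\Psi$ is the relative Frobenius morphism of $S$, which has degree $p^2$ and zero differential. If $S\to\Phi(S)$ had degree $p^2$, then $\Psi$ would restrict to an isomorphism on $\Phi(S)$, and $d\Phi$ would vanish on $T_S$. This is impossible because $\cF_1$ has rank one.
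\end{rem}

\section{On the termination of foliated flips}\label{sec:flips}

Consider the dominant rational map
\[ \psi\coloneqq\varphi\circ\Phi\colon R\dashrightarrow R. \]
It lies over $F\colon T\to T$, it permutes the components of $R$, and it induces purely inseparable extensions of their function fields.

Let $X$ be a component of $R$ which meets $Z_R$, and let $f\colon X\to T$ be its structure morphism. Fix $m\geq1$ such that $\psi^m$ maps $X$ to itself. For $i\geq0$ denote by $R_i$ the component of $R$ dominated by $X$ under $\psi^i$, and by $L_i$ the component of $L$ which corresponds to $R_i$ under $\varphi$. Let
\[ \rho_i\colon X_i\to R_i \]
be the normalization of $R_i$ in $k(X)$ with respect to $\psi^i$. Thus $X_0=X$ and each $X_i$ is birational to $X$. Since $F^i$ is finite, $f$ induces a projective morphism $X_i\to T$, and $\rho_i$ lies over $F^i$. For $i\geq1$ let $t_i\in T$ be the unique point with $F^i(t_i)=y_0$.

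In the remainder of the paper $\cF$ denotes the restriction to $X$ of either $\cF_1$ or $\cF_2$.

\begin{prop}\label{prop:chain}
For every $i\geq1$ the following statements hold:
\begin{enumerate}[\normalfont (i)]
\item The map $X_{i-1}\dashrightarrow X_i$ is a composition of $K_{\cF_{X_{i-1}}}$-flips over $T$, which can be chosen independently of $\cF$. There is at least one flip if $m$ divides $i$.
\item It is an isomorphism from the complement of $\Gamma_i\coloneqq(\Phi\circ\rho_{i-1})^{-1}(Z_L)$ onto the complement of $\rho_i^{-1}(Z_R)$. The set $\Gamma_i$ is a finite disjoint union of rational curves over $t_i$, and $K_{\cF_{X_{i-1}}}$ is negative on each of them.
\item $K_{\cF_{X_i}}\approx p^{-i}\rho_i^*\Lambda_R$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $i$. Statement (iii) holds for $i=0$ by Lemma \ref{lem:foliations}. Assume that it holds for $i-1$. The morphism
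\[ \pi\coloneqq\Phi\circ\rho_{i-1}\colon X_{i-1}\to L_i \]
is finite and purely inseparable, so $X_{i-1}$ is the normalization of $L_i$ in $k(X)$. By Lemma \ref{lem:classes}(i) we have
\begin{equation}\label{eq:K}
K_{\cF_{X_{i-1}}}\approx p^{-(i-1)}\rho_{i-1}^*\Lambda_R\approx p^{-i}\pi^*\Lambda_L.
\end{equation}

By Lemmata \ref{lem:small} and \ref{lem:classes}(ii)(iii), the map $\varphi\colon L_i\dashrightarrow R_i$ and the divisor $\Lambda_L$ satisfy the assumptions of Lemma \ref{lem:factor}. Hence this map is a composition of $\Lambda_L$-flips. If $m$ divides $i$, then $R_i=X$ meets $Z_R$, so there is at least one flip.

We now normalize all these flips in $k(X)$. By Lemma \ref{lem:pullback} we obtain a sequence of $\pi^*\Lambda_L$-flips from $X_{i-1}$ to $X_i$. The morphism to $T$ in that lemma differs from the one induced by $f$ by the finite map $F^i$, which does not affect the notion of a flip over $T$. Together with \eqref{eq:K} this proves (i).

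Statement (ii) follows from Lemma \ref{lem:small}, Lemma \ref{lem:classes}(iii) and \eqref{eq:K}. Here we use that $\pi$ is a homeomorphism and that a purely inseparable cover of a rational curve is rational.

Finally, $K_{\cF_{X_i}}$ is the strict transform of $K_{\cF_{X_{i-1}}}$. By \eqref{eq:K} and Lemma \ref{lem:classes}(ii) we obtain
\[ K_{\cF_{X_i}}\approx p^{-i}\rho_i^*(\varphi_*\Lambda_L)\approx p^{-i}\rho_i^*\Lambda_R, \]
which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The foliations $\cF_1\subseteq\cF_2$ on $X$ are regular and $p$-closed by Lemma \ref{lem:foliations}. By Proposition \ref{prop:chain}(i), the sequence
\[ X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots \]
refines to an infinite sequence of flips over $T$ for both foliations. All varieties in it are $\Q$-factorial and projective over $T$. The induced foliations have canonical singularities by Remark \ref{rem:canonical}.
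\end{proof}

\begin{rem}
The point $y_0$ was arbitrary. If it is algebraic over $\Fp$, then the sequence $(t_i)$ is periodic. In this case all the infinitely many flips take place inside finitely many fibers of $f$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $A$ be a product of $n-3$ elliptic curves. On $X\times A$ consider the direct sum of $\cF$ and the tangent bundles of $s$ of these curves, where $0\leq s\leq n-3$. It is a regular $p$-closed foliation whose canonical divisor is the pullback of $K_\cF$. Every rank between $1$ and $n-1$ occurs in this way.

Multiply each flip in Theorem \ref{thm:A} by $A$. By construction, the source and the target of each of these flips admit finite universal homeomorphisms onto smooth varieties. The same is true after multiplying by $A$, so the products are $\Q$-factorial. The contracted curves have the form $\gamma\times\{a\}$, where $\gamma$ is a contracted curve of the original diagram, so the relative Picard numbers remain equal to one. We thus obtain an infinite sequence of flips over $T$.
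\end{proof}

\section{On the existence of minimal models}

We keep the notation of Section \ref{sec:flips}. We assume that $k$ is not algebraic over $\Fp$ and we choose $y_0$ to be transcendental over $\Fp$. The points $t_i$ are then pairwise distinct. By Proposition \ref{prop:chain}(ii), the map $X\dashrightarrow X_{i-1}$ is an isomorphism over a neighborhood of $t_i$. We may therefore regard $\Gamma_i$ as a subset of $X$. It is a union of $K_\cF$-negative curves, and it is non-empty whenever $m$ divides $i$.

Fix an ample divisor $H$ on $X$. Since $R_{mi}=X$, the divisor $\rho_{mi}^*H$ is ample on $X_{mi}$. We denote by $H_i$ its strict transform on $X$. Then
\begin{equation}\label{eq:base}
\sbs(H_i)\subseteq\Gamma_1\cup\dots\cup\Gamma_{mi}.
\end{equation}

\begin{lem}\label{lem:limit}
There is a real number $c>0$ such that
\[ \lim_{i\to\infty}p^{-mi}H_i=c\,K_\cF\quad\text{in }N^1(X/T)_\R. \]
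\end{lem}

\begin{proof}
Set $N\coloneqq N^1(X/T)_\R$. Let $S$ be a connected component of a closed fiber of $f$, and consider the form
\[ \langle G_1,G_2\rangle\coloneqq G_1\cdot G_2\cdot S \]
on $N$. It does not depend on $S$, because $f$ is smooth and $X$ is connected. By the Hodge index theorem on all the surfaces $S$, it is non-degenerate of signature $(1,\dim N-1)$.

The map $\theta\coloneqq\psi^m\colon X\dashrightarrow X$ is a finite morphism over a dense open subset of $T$. Since classes in $N$ are determined by their restrictions to a general $S$, it induces a linear map $\theta^*\colon N\to N$ with $(\theta^*)^iH=H_i$ and
\[ \langle\theta^*G_1,\theta^*G_2\rangle=d\,\langle G_1,G_2\rangle, \]
where $d$ is the degree of $\theta$ on a general $S$. By Remark \ref{rem:degree} we have $d<p^{2m}$. By Proposition \ref{prop:chain}(iii) we have $\theta^*K_\cF=p^mK_\cF$ in $N$, and $K_\cF\neq0$ in $N$ since $\Gamma_m\neq\emptyset$.

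Thus the isometry $d^{-1/2}\theta^*$ has the eigenvalue $\lambda\coloneqq p^md^{-1/2}>1$, with eigenvector $K_\cF$. It also has an eigenvector $v$ with eigenvalue $\lambda^{-1}$. Both vectors are isotropic. In view of the signature they span a hyperbolic plane, whose orthogonal complement is invariant and negative definite. Write
\[ H=c\,K_\cF+c'v+w \]
with $w$ in this complement. Then $c\neq0$, because $\langle H,H\rangle>0$. The orbits of $v$ and $w$ under the positive powers of the isometry are bounded, so $p^{-mi}H_i$ converges to $c\,K_\cF$.

It remains to determine the sign of $c$. Let $\gamma$ be a curve in $\Gamma_m$ and let $i\geq1$. Over a neighborhood of $t_m$ the map $X\dashrightarrow X_{mi}$ coincides with $X_{m-1}\dashrightarrow X_m$. The latter is the normalization of $\varphi\colon L_m\dashrightarrow R_m$ in a purely inseparable extension, so the sign rule of Lemma \ref{lem:factor}(i) holds for it. Since the strict transform of $H_i$ on $X_m$ is ample over this neighborhood, we get $H_i\cdot\gamma<0$. Hence $c\,(K_\cF\cdot\gamma)\leq0$. As $K_\cF\cdot\gamma<0$, we conclude that $c>0$.
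\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]~

\medskip

\noindent (i) Each $H_i$ is big over $T$ and ample on the generic fiber of $f$, so the assertion follows from Lemma \ref{lem:limit}.

\medskip

\noindent (ii) We claim that
\[ \dbs(K_\cF)=\bigcup_{i\geq1}\Gamma_i. \]
The right-hand side consists of $K_\cF$-negative curves, so it is contained in the left-hand side. Conversely, let $A$ be an ample $\Q$-divisor on $X$. By Lemma \ref{lem:limit} there are an index $i$ and a rational number $\delta>0$ such that $K_\cF+A-\delta H_i$ is ample. Hence $\sbs(K_\cF+A)\subseteq\sbs(H_i)$, and the claim follows from \eqref{eq:base}.

The image of $\dbs(K_\cF)$ in $T$ is an infinite subset of $\{t_i\mid i\geq1\}$. It does not contain $y_0$, so it is not closed. Since $f$ is proper, $\dbs(K_\cF)$ is not closed either.

\medskip

\noindent (iii) Suppose that $Y$ is a minimal model of $\cF$ over $T$. Let $W$ be the normalized graph of $X\dashrightarrow Y$, with projections $a\colon W\to X$ and $b\colon W\to Y$. Both foliations have canonical singularities, so
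\[ K_{\cF_W}=a^*K_\cF+E_a=b^*K_{\cF_Y}+E_b, \]
where $E_a$ is effective and $a$-exceptional, and $E_b$ is effective and $b$-exceptional. Set
\[ E\coloneqq E_b-E_a=a^*K_\cF-b^*K_{\cF_Y}. \]
The divisor $-E$ is nef over $X$ and $a_*E\geq0$, so $E\geq0$ by the negativity lemma. Over the generic point of $T$ the divisor $K_\cF$ is nef by (i), and the same argument with $X$ and $Y$ exchanged gives $E\leq0$ there. Hence $\Supp E$ lies over finitely many points of $T$.

Choose a positive multiple $i$ of $m$ such that $t_i$ is not one of these points, and a curve $\gamma\subseteq W$ which dominates a curve in $\Gamma_i$. Then
\[ 0>a^*K_\cF\cdot\gamma=b^*K_{\cF_Y}\cdot\gamma\geq0, \]
a contradiction. This proves (iii).

\medskip

The steps of a $K_\cF$-MMP over $T$ preserve canonical singularities and the pseudo-effectivity of the canonical divisor. By (iii) such an MMP cannot end with a minimal model, and by (i) it cannot end with a Mori fiber space.
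\end{proof}

\end{document}
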